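\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathbb H}
\newcommand{\dimP}{\dim_{\rm P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\SLE}{\mathrm{SLE}_{8/3}}

\title{Every Smooth Slice of the Brownian Frontier\\ has Dimension $0$ or $1/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bishop, Jones, Pemantle and Peres showed that the frontier of planar Brownian
motion has dimension greater than $1$, locally and at all times. Lawler,
Schramm and Werner found the value $4/3$. We strengthen this to a slicing
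theorem without exceptional curves: almost surely, at all times, every $C^1$
curve meets the frontier in a set of dimension either $0$ or exactly $1/3$.
The second case occurs for an interval of level curves of every $C^1$
submersion whose domain meets the frontier. On every straight line, the slice
has local dimension $1/3$ except at the tip of the path and at no more than
eight isolated points. Seven isolated points do occur.
\end{abstract}

\section{Introduction}

Let $B$ be a planar Brownian motion started at $0$, and let $F_t$ be the
\emph{frontier} of $B[0,t]$, that is, the boundary of the unbounded component
of its complement. Bishop, Jones, Pemantle and Peres (1997) found an
$\epsilon>0$ such that almost surely $\dim(F_t\cap V)\ge1+\epsilon$ for all
$t>0$ and all open $V$ meeting $F_t$. Lawler (1996) expressed the dimension
through a disconnection exponent, and Lawler, Schramm and Werner (2001, 2002)
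showed that it equals $4/3$. The frontier is locally an $\SLE$ curve. For such
curves one now knows the Minkowski content (Lawler and Rezaei (2015)) and the
exact Hausdorff measure (OpenAI (2026), Zhan (2026)).

These results measure the total size of the frontier. Through the theorems of
Marstrand (1954) they give information on its intersection with almost every
line, but they do not control all lines at once, let alone all smooth curves.
Our main result does this. By a \emph{$C^1$ curve} we mean a one-dimensional
embedded $C^1$ submanifold of the plane, not necessarily closed or connected.
We write $\dim$ and $\dimP$ for Hausdorff and packing dimension; the empty set
has dimension $0$.

\begin{thm}\label{main}
With probability $1$, the following hold for all $t>0$.
\begin{enumerate}
\item[(i)] For every $C^1$ curve $\Gamma$,
\[
\dim(F_t\cap\Gamma)=\dimP(F_t\cap\Gamma)\in\{0,\tfrac13\}.
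\]
\item[(ii)] For every open $V$ meeting $F_t$ and every $C^1$ function
$u:V\to\mathbb R$ with nonvanishing gradient, there is an open interval of
values $y$ for which $\dim(F_t\cap u^{-1}(y))=\frac13$.
\end{enumerate}
\end{thm}

\noindent\emph{Remarks:} The curve $\Gamma$ and the function $u$ may depend on
the Brownian path. Part (i) is false for bi-Lipschitz curves; see
Section~\ref{s:end}. Part (ii) with $u$ linear, together with Marstrand's
slicing inequality, gives back the theorem of Bishop, Jones, Pemantle and Peres
with the optimal $\epsilon=1/3$. This is not a new derivation of the exponent,
since we use the work of Lawler, Schramm and Werner.

\medskip
For lines the zero-dimensional alternative is much more restricted. Call
$z\in F_t\cap L$ a \emph{thin point} of the line $L$ if
$\dim(F_t\cap L\cap V)<1/3$ for some neighborhood $V$ of $z$.

\begin{thm}\label{lines}
With probability $1$, for all $t>0$, every line has at most eight thin points
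other than $B(t)$. In particular, for every line $L$ and open set $V$, the set
$F_t\cap L\cap V$ is either finite or of dimension $1/3$. The lines that, for
some $t$, have a thin point other than $B(t)$ form a set of packing dimension
at most $7/4$ in the two-dimensional space of lines.

With positive probability, there is a line $L$ such that $F_1\cap L$ has at
least seven isolated points.
\end{thm}

We do not decide whether eight thin points can occur.

The closest earlier results that we know are of two kinds. Rams and Simon
(2014, 2015) controlled all linear slices of fractal percolation, and Shmerkin
and Suomala (2018) treated parametrized families, such as algebraic curves, for
spatially independent random sets. From this work we take the idea of combining
a large deviation bound with a union bound over a net of lines. Alberts and
Duminil-Copin (2010) showed that the horizontal lines meeting half-plane $\SLE$
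in a single point have dimension $3/4$. Their use of the restriction formula
lies behind our exponent $7/4$. Their theorem also shows that crossing the
curve does not force a large slice, so a lower bound for all $\Gamma$ needs
some other starting point. Ours is that the slice has positive dimension.

Most of the paper is devoted to the following statement about SLE.

\begin{thm}\label{sle}
There is an absolute constant $c_*\in(0,1)$ such that the trace $\gamma$ of
chordal $\SLE$ in a simply connected domain $D\subsetneq\mathbb C$ almost
surely has the following properties.
\begin{enumerate}
\item[(a)] Every $C^1$ curve $\Gamma$ with $\dimP(\gamma\cap\Gamma)>0$ has
$\dim(\gamma\cap\Gamma)\ge1/3$.
\item[(b)] If $u$ is $C^1$ with nonvanishing gradient on an open set meeting
$\gamma$, then $\dim(\gamma\cap u^{-1}(y))>0$ for an open interval of values $y$.
\item[(c)] The lines $L$ for which $\gamma\cap L$ has a nonempty relatively
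open subset of Hausdorff dimension $0$ form a set of packing dimension at most
$2-c_*$.
\item[(d)] The lines $L$ for which $\gamma\cap L$ has an isolated point form a
set of packing dimension at most $7/4$.
\end{enumerate}
\end{thm}

Section~\ref{s:exp} introduces exposed disks, in which SLE makes a fresh start.
Section~\ref{s:tree} grows a tree of such disks along all nearly straight
curves at once. Section~\ref{s:boot} shows that a slice of positive dimension
must run into one of these trees, which proves (a). Parts (b)--(d) are proved
in Section~\ref{s:lines}. In Section~\ref{s:bm} we prove the upper bound $1/3$
and deduce Theorems~\ref{main} and~\ref{lines}.

\section{SLE and exposed disks}\label{s:exp}

\noindent\textbf{Notation:} $\Delta(z,r)$ is the closed disk with center $z$
and radius $r$, and $\lambda\Delta$ is the disk concentric with $\Delta$ and
$\lambda$ times as large. In Sections~\ref{s:exp}--\ref{s:lines}, $\gamma$ is
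chordal $\SLE$ in $D$ from a prime end $a$ to a prime end $b$, with filtration
$(\F_t)$. It is a simple curve, and its trace without endpoints is a relatively
closed subset of $D$. Besides conformal invariance and the domain Markov
property, we use three facts, stated for $(D,a,b)=(\HH,0,\infty)$.
\begin{enumerate}
\item[(S1)] (Beffara (2008).) For $\rho\le\frac12\im w$,
\[
\P(\dist(w,\gamma)\le\rho)\asymp(\rho/\im w)^{2/3}(\sin\arg w)^2.
\]
\item[(S2)] (Rezaei and Zhan (2017).) For distinct $w_1,\dots,w_m$ in a compact
set $Z\subset\HH$,
\[
\P(\dist(w_i,\gamma)\le\rho\text{ for all }i)\le C_{m,Z}\,\rho^{2/3}
\prod_{i=2}^m\Big(\frac{\rho}{\min_{j<i}|w_i-w_j|}\Big)^{2/3}.
\]
\item[(S3)] (Lawler, Schramm and Werner (2003).) Let $H\subset\HH$ be a simply
connected domain agreeing with $\HH$ near $0$ and $\infty$, and let
$\Phi:H\to\HH$ be conformal with $\Phi(0)=0$ and $\Phi(w)\sim w$ at $\infty$.
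Then $\P(\gamma\subset H)=\Phi'(0)^{5/8}$, and given this event $\gamma$ is
$\SLE$ in $H$. In particular, for real $x$ the curve meets $\Delta(x,\rho)$
with probability at most $C(\rho/x)^2$.
\end{enumerate}

Let $\Delta=\Delta(z,r)\subset D$ and let $\tau=\tau_\Delta$ be its hitting
time. On $\{\tau<\infty\}$, let $g$ map $D_\tau=D\setminus\gamma(0,\tau]$
conformally onto $\HH$, sending $\gamma(\tau)$ to $0$ and $b$ to $\infty$, with
$|g(z)|=1$. Put $S(\Delta)=\im g(z)$. Since $\dist(z,\partial D_\tau)=r$, the
Schwarz and Koebe theorems give $|g|\asymp1$, $\im g\asymp S(\Delta)$ and
$|g'|\asymp S(\Delta)/r$ on $\frac34\Delta$. Hence (S1) gives, with absolute
constants,
\begin{align}
\P(\gamma\text{ meets }\Delta(w,\rho)\mid\F_\tau)&\asymp
 S(\Delta)^2(\rho/r)^{2/3}\qquad(w\in\tfrac12\Delta,\ \rho\le r/8),\label{one}\\
\P(\gamma\text{ meets }\tfrac12\Delta\mid\F_\tau)&\le CS(\Delta)^2.\label{half}
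\end{align}

\noindent\textbf{Definitions:} Given $\delta>0$, call $\Delta$ \textbf{exposed}
if $\tau_\Delta<\infty$ and $S(\Delta)\ge\delta$. Disks not contained in $D$
count as unexposed. Given an integer $A\ge2$, let $\tau'_\Delta$ be the first
time after $\tau_\Delta$ at which $\gamma$ hits $\partial(A\Delta)$.

\begin{lem}\label{local}
For all $\delta,q>0$ there is an $A=A(\delta,q)$ such that, on the event that
$\Delta$ is exposed,
\[
\P(\gamma\text{ visits }\tfrac12\Delta\text{ after }\tau'_\Delta
\mid\F_{\tau_\Delta})\le q.
\]
\end{lem}

\begin{proof}
Let $f=g^{-1}$ and $x=\gamma(\tau)$. For $0<v\le r$ let $z_v$ be the point of
the segment $[x,z]$ at distance $v$ from $x$. By Harnack's inequality in
$\Delta$, $\im g(z_v)\ge\delta v/(2r)$. The theorem of Gehring and Hayman
(1962) says that a hyperbolic geodesic in a simply connected plane domain is at
most $C$ times as long as any curve in the domain with the same ends. So the
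geodesic of $D_\tau$ from $z_v$ to $x$ has length at most $Cv$.

The image of this geodesic joins $g(z_v)$ to $0$ in $\HH$. It therefore
contains a point $w_s$ of modulus $s=\delta v/(4r)$ with $\im w_s\ge s/2$. Both
$|f(w_s)-x|$ and $\dist(f(w_s),\partial D_\tau)$ are at most $Crs/\delta$.
Apply Koebe's growth theorem at $w_{|w|}$ if $|w|\le\delta/4$, and at $g(z)$
otherwise. This gives, for every $R\ge1$,
\[
|f(w)-x|\le C_{\delta,R}\;r\,|w|\,(|w|/\im w)^2\qquad(|w|\le R).
\]
Thus $f$ maps $\Lambda_R=\{0<|w|\le R:\ \im w\ge|w|^{3/2}/R\}$ into the
interior of $A\Delta$, for some $A$ depending only on $\delta$ and $R$.

By (S3), $\SLE$ in $\HH$ meets $\{s/2\le|w|\le s,\ \im w\le s^{3/2}\}$ with
probability $O(s^{1/2})$. By Borel--Cantelli and transience, the curve up to
its last visit to a fixed bounded set lies almost surely in some $\Lambda_R$.
Since $|g|\le C$ on $\frac12\Delta$, it suffices to take $R=R(q)$ large.
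\end{proof}

Given a finite deterministic family of disks, we define a sequence of
\textbf{trials}. The first trial is the first exposed disk to be hit. A trial
of $\Delta$ lasts from $\tau_\Delta$ to $\tau'_\Delta$, and the next trial is
the first exposed disk whose hitting time is later than $\tau'_\Delta$. Ties
are broken by a fixed order. If the disks $A\Delta$ are pairwise disjoint, then
every exposed disk is tried.

\begin{lem}\label{trial}
Suppose that each disk of the family carries an event
$G_\Delta\in\F_{\tau'_\Delta}$, called success, with
$\P(G_\Delta\mid\F_{\tau_\Delta})\ge p$ when $\Delta$ is exposed. The
probability that there are at least $k$ trials and fewer than $pk/2$ of the
first $k$ succeed is at most $e^{-pk/8}$.
\end{lem}

\begin{proof}
Each trial starts at a stopping time at which the earlier outcomes are known.
Count trials that do not take place as successes. The number of successes among
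the first $k$ then dominates a binomial$(k,p)$ variable, and Chernoff's bound
applies.
\end{proof}

A \emph{square of level $k$} is a half-open square of the grid
$4^{-k}\mathbb Z^2$, and $Q_k(z)$ is the one containing $z$. For a square $Q$
of side $\ell$, let $\Delta_Q$ be the concentric disk of radius $4\ell$. Call
$Q$ exposed if $\Delta_Q$ is. Note that
$\Delta_{Q_{k+1}(z)}\subset\frac12\Delta_{Q_k(z)}$.

\begin{lem}\label{most}
For $\eta>0$ there is $\delta(\eta)>0$ such that the following holds if
$\delta\le\delta(\eta)$. Let $Q$ have level $k$, with $\Delta_Q\subset D$. With
probability at least $1-2^{-n}$, for every $z\in\gamma\cap Q$ fewer than
$\eta n$ of the squares $Q_k(z),\dots,Q_{k+n-1}(z)$ are unexposed.
\end{lem}

\begin{proof}
Fix one of the $16^n$ subsquares of level $k+n$, and a set of at least $\eta n$
of its $n$ ancestors in $Q$. Apply \eqref{half} at the successive hitting times
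of their disks. The probability that $\gamma$ meets the subsquare and all these
ancestors are unexposed is at most $(C\delta^2)^{\eta n}$. For small $\delta$
we have $32^n(C\delta^2)^{\eta n}\le2^{-n}$.
\end{proof}

\section{A tree of exposed disks}\label{s:tree}

Call $(\Delta,L)$ a \textbf{pair} if $\Delta=\Delta(z,r)\subset D$ and $L$ is a
line with $\dist(z,L)\le r/4$. Given $A$ and a large $M$, fix a maximal
sequence of points $w_1,\dots,w_m$ on $L\cap\frac13\Delta$ with spacing
$3Ar/M$. Thus $m\asymp M/A$. The disks $\Delta_i=\Delta(w_i,r/M)$ are the
\textbf{children} of the pair. The disks $A\Delta_i$ are disjoint and lie in
$\frac12\Delta$.

\begin{lem}\label{offspring}
There is $\delta_0>0$ such that for each $\delta\le\delta_0$ there are
$p,c_1>0$ and $A$ with the following property. For all large $M$ and every pair
$(\Delta,L)$, on the event that $\Delta$ is exposed, with conditional
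probability at least $3p$ given $\F_{\tau_\Delta}$, at least $c_1M^{1/3}$
children are exposed and $\gamma$ does not visit $\frac12\Delta$ after
$\tau'_\Delta$.
\end{lem}

\begin{proof}
All probabilities are conditional on $\F_{\tau_\Delta}$. By \eqref{half},
\[
\P(\Delta_i\text{ is exposed})\ge\P(\gamma\text{ meets }\tfrac12\Delta_i)
-C\delta^2\,\P(\gamma\text{ meets }\Delta_i).
\]
By \eqref{one}, this is at least $c\delta^2M^{-2/3}$ if $\delta_0$ is small. So
the number $N$ of exposed children satisfies $\E N\ge c\delta^2mM^{-2/3}$.
Applying (S2) after the map $g$,
\[
\E N^2\le\E N+C_\delta\sum_{i\ne j}M^{-4/3}(|i-j|/m)^{-2/3}
\le\E N+C'_\delta m^2M^{-4/3},
\]
where the constants do not depend on $A$ or $M$. Once $M$ is so large that
$\E N\ge1$, the Paley--Zygmund inequality gives $\P(N\ge\frac12\E N)\ge4p$,
with $p$ depending only on $\delta$. Now take $A=A(\delta,p)$ from
Lemma~\ref{local}.
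\end{proof}

\noindent\textbf{Definitions:} A \textbf{flat graph} is the graph, in some
orthonormal coordinates, of a $C^1$ function on $\mathbb R$ whose derivative is
bounded by $M^{-3}$. Every $C^1$ curve coincides locally with a flat graph. Say
that $\Gamma$ \textbf{follows} the pair $(\Delta,L)$ if every point of
$L\cap\Delta$ is within $r/(10M)$ of $\Gamma$.

\begin{prop}\label{tree}
Let $\delta\le\delta_0$, let $p,A$ be as in Lemma~\ref{offspring}, and let
$0<\beta<1/3$. There are $M=M(\delta,\beta)$ and, for each pair, an event
$G(\Delta,L)\in\F_{\tau'_\Delta}$ such that:
\begin{enumerate}
\item $\P(G(\Delta,L)\mid\F_{\tau_\Delta})\ge p$ when $\Delta$ is exposed;
\item on $G(\Delta,L)$, every flat graph $\Gamma$ that follows $(\Delta,L)$ has
$\dim(\gamma\cap\Gamma\cap\Delta)\ge\beta$.
\end{enumerate}
\end{prop}

\begin{proof}
Inside $2\Delta$, a flat graph is within $CrM^{-3}$ of a line. So for large $M$
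there is a deterministic set $\mathcal L$ of at most $M^7$ lines with this
property: for each flat graph $\Gamma$ following $(\Delta,L)$ there is
$L'\in\mathcal L$ such that $\Gamma\cap\Delta$ is within $r/(10M^2)$ of $L'$,
and $L'\cap\Delta$ is within $r/(10M^2)$ of $\Gamma$. For such $L'$ we have
$\dist(w_i,L')\le r/(4M)$. Thus each $(\Delta_i,L')$ is a pair, and $\Gamma$
follows it. Discard the lines of $\mathcal L$ that serve no $\Gamma$.

Let $G_0(\Delta,L)$ be the event that $\Delta$ is exposed. Let
$G_{n+1}(\Delta,L)$ be the event that $\Delta$ is exposed and, for
\emph{every} $L'\in\mathcal L$, at least $\lceil M^\beta\rceil$ children
satisfy both $\tau_{\Delta_i}<\tau'_\Delta$ and $G_n(\Delta_i,L')$. These
events decrease in $n$. They belong to $\F_{\tau'_\Delta}$, because
$\tau_{\Delta_i}<\tau'_\Delta$ implies $\tau'_{\Delta_i}\le\tau'_\Delta$.

Suppose that the first assertion holds for $G_n$ and all pairs, as it does for
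$n=0$. Put $k=\lfloor c_1M^{1/3}\rfloor$, and take $M$ so large that
$pk/2\ge\lceil M^\beta\rceil$ and $M^7e^{-pk/8}\le p$. Use
Lemma~\ref{offspring}, and use Lemma~\ref{trial} in $D_{\tau_\Delta}$ for each
$L'$. When $\Delta$ is exposed, we get
\[
\P(G_{n+1}(\Delta,L)\mid\F_{\tau_\Delta})\ge3p-M^7e^{-pk/8}\ge p.
\]
So $G=\bigcap_nG_n$ satisfies the first assertion.

There are finitely many children. Hence, on $G(\Delta,L)$, for each
$L'\in\mathcal L$ at least $\lceil M^\beta\rceil$ of them satisfy
$G(\Delta_i,L')$. Given $\Gamma$, choose $L'$ as above and iterate. We obtain a
$\lceil M^\beta\rceil$-ary tree of nested disks, each meeting both $\gamma$ and
$\Gamma$. The radii shrink by the factor $M$ in each generation, and siblings
are separated by at least their radius. The limit set lies in
$\gamma\cap\Gamma\cap\Delta$, and it has dimension at least $\beta$ by the mass
distribution principle.
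\end{proof}

\section{From positive dimension to one third}\label{s:boot}

The idea is that a slice of positive dimension supplies, along a single chain
of $n$ scales, an arbitrarily large multiple of $n$ trials. On the other hand,
there are only $e^{O(n)}$ ways to describe a $C^1$ curve along such a chain.

\begin{proof}[Proof of Theorem~\ref{sle}(a)]
Fix rationals $\sigma>0$ and $\beta\in(0,1/3)$, and a compact $Z\subset D$ from
a countable exhaustion. Let $\delta=\min(\delta_0,\delta(\sigma/16))$ and take
$p,A,M$ from Proposition~\ref{tree}. By Lemma~\ref{most} and Borel--Cantelli,
almost surely for all large $n$,
\begin{equation}\label{few}
\text{for each }z\in\gamma\cap Z,\text{ at most }\sigma n/8\text{ of }
Q_0(z),\dots,Q_n(z)\text{ are unexposed.}
\end{equation}

Let $h$ be a large integer, depending only on $\sigma,p,A,M$. A
\emph{successor} of a square is a subsquare $h$ levels below it. For each
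square $Q$ of side $\ell$, fix a net of at most $4^{5h}$ lines that
approximates every line meeting $Q$ to within $4^{-2h}\ell$ in $2\Delta_Q$.
Color the squares of each level by their grid coordinates modulo $10A$.

An \emph{$n$-plan} consists of the following data:
\begin{itemize}
\item a chain $Q^0\supset\dots\supset Q^m$ of squares meeting $Z$, of levels
$j,j+h,\dots,j+mh$, where $0\le j<h$ and $m=\lfloor(n-j)/h\rfloor$;
\item a line $L_i$ from the net of $Q^i$, for each $i<m$;
\item an index $i_0\le m$ and a color.
\end{itemize}
For large $n$ there are at most $Cn16^n4^{5n}\le4^{8n}$ plans. The pairs of the
plan are all pairs $(\Delta_Q,L_i)$ such that $i_0\le i<m$, $Q$ is a successor
of $Q^i$ of the chosen color, and the centers of $Q$ and $Q^{i+1}$ are at least
$10A$ side lengths apart. The corresponding disks $A\Delta_Q$ are pairwise
disjoint: on one level by the coloring, and across levels by the last
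condition. Apply Lemma~\ref{trial} with $k=\lceil100n/p\rceil$. Since
$\sum_n4^{8n}e^{-12n}<\infty$, almost surely for all large $n$,
\begin{equation}\label{plan}
\text{every $n$-plan with at least $100n/p$ exposed disks has a pair for which
$G$ occurs.}
\end{equation}

The rest is deterministic. Let $\Gamma_0\subset Z$ be a compact arc of a $C^1$
curve $\Gamma$, near which $\Gamma$ coincides with a flat graph $\Gamma^*$.
Suppose that $E=\gamma\cap\Gamma_0$ has upper box dimension greater than
$\sigma$. We show that $\dim(\gamma\cap\Gamma)\ge\beta$. This suffices, because
packing dimension is countably stable and at most the upper box dimension.

Take a large $n$ such that $E$ meets at least $4^{\sigma n}$ squares of level
$n$. By \eqref{few}, each $z\in E$ has a residue class modulo $h$ containing at
most $\sigma n/(8h)$ of its unexposed levels. Hence, for some $j$, there are at
least $4^{\sigma n}/(h16^h)$ chains $Q^0\supset\dots\supset Q^m$ that meet $E$
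and have at most $\sigma n/(8h)$ unexposed members.

Let $e(Q)$ be the number of exposed successors of $Q$ that meet $E$, or $1$ if
there are none. Choose a random chain as follows. Start from a uniform square
of level $j$ meeting $E$. At each step, with probability $1/2$ move to a
uniform exposed successor meeting $E$, if there is one; in all other cases move
to a uniform successor. Each of the chains just counted is chosen with
probability at least
\[
c\,2^{-m}\,16^{-\sigma n/8}\prod_{i<m}e(Q^i)^{-1},
\]
with $c>0$ independent of $n$. These probabilities sum to at most $1$. If
$h\ge4/\sigma$ and $n$ is large, it follows that some chain has
$\prod_{i<m}e(Q^i)\ge4^{\sigma n/2}$. By the inequality of arithmetic and
geometric means,
\[
\sum_{i<m}e(Q^i)\ge m\,4^{\sigma h/2}.
\]

Since $\Gamma^*$ is $C^1$, there is $i_0$, independent of $n$, such that the
following holds for $i\ge i_0$. The disk $\Delta_{Q^i}$ lies in $D$, the curves
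$\Gamma$ and $\Gamma^*$ agree in it, and some line $L_i$ of the net
approximates $\Gamma^*$ there to within $3\cdot4^{-h}$ times the side of a
successor. Assume $4^h\ge100M$. Then $(\Delta_Q,L_i)$ is a pair for every
successor $Q$ that meets $E$. Moreover $\Gamma^*$ follows every pair
$(\Delta_Q,L_i)$ with $Q$ a successor of $Q^i$.

On each level only $O(A^2)$ successors are too close to $Q^{i+1}$. For the best
color, the resulting plan therefore has at least
\[
\frac{m(4^{\sigma h/2}-CA^2)-16^hi_0}{100A^2}
\]
exposed disks. Since $m\ge n/(2h)$, this exceeds $100n/p$ if $h$ was chosen
large enough and $n$ is large. Now \eqref{plan} and Proposition~\ref{tree} give
$\dim(\gamma\cap\Gamma)\ge\beta$.
\end{proof}

\section{Exceptional lines}\label{s:lines}

Fix $\delta=\min(\delta_0,\delta(1/4))$ and $\beta=1/4$, so that $p,A,M$ are
absolute constants. Let $\Theta$ be a finite $1/(60M)$-dense set of directions.
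For $\theta\in\Theta$, write $G(\Delta,\theta)$ for $G(\Delta,L)$, where $L$ is
the line of direction $\theta$ through the center of $\Delta=\Delta(z,r)$. By
Proposition~\ref{tree},
\begin{equation}\label{stable}
\parbox{0.84\textwidth}{on $G(\Delta,\theta)$, every flat graph that passes
within $r/(30M)$ of $z$, and whose tangent directions are within $1/(30M)$ of
$\theta$, meets $\gamma\cap\Delta$ in a set of positive dimension.}
\end{equation}
Let $H_\rho(\Delta)$ be the event that for each $\theta\in\Theta$ there is a
square $Q$ such that $\Delta_Q\subset\rho^{-1}\Delta$, the radius of $\Delta_Q$
is at least $\rho r$, $\tau'_{\Delta_Q}\le\tau_{\frac12\Delta}$, and
$G(\Delta_Q,\theta)$ occurs. This event is determined by time
$\tau_{\frac12\Delta}$.

\begin{lem}\label{holes}
For every $q>0$ there is $\rho=\rho(q)>0$ such that
$\P(H_\rho(\Delta)\mid\F_{\tau_\Delta})\ge1-q$ when $\Delta$ is exposed.
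\end{lem}

\begin{proof}
Condition on $\F_\tau$, where $\tau=\tau_\Delta$. Let $c_2>0$ be an absolute
constant with $|g|\ge2c_2$ on $\frac12\Delta$. There is a compact set
$Z\subset\HH\cap\{|w|\le c_2\}$, depending only on $q$, such that with
probability at least $1-q/3$ the image curve travels inside $Z$ from modulus
$c_2/2$ to its first point of modulus $c_2$. By Koebe's theorems there is
$c_3=c_3(q)>0$ with these properties: $g^{-1}(Z)$ lies in $c_3^{-1}\Delta$; it
is at distance at least $c_3r$ from $\partial D_\tau\cup\frac12\Delta$; and the
arc of $\gamma$ just described has diameter at least $c_3r$. This arc is traced
before time $\tau_{\frac12\Delta}$.

Choose $J$ with $|\Theta|e^{-pJ/8}\le q/3$. Let $k$ be the least integer with
$4^{-k}\le c_3r/(100AJ)$. The number of squares of level $k$ meeting
$g^{-1}(Z)$ is bounded in terms of $q$. Consider the family of all their
subsquares of levels $k,\dots,k+n-1$. By Lemma~\ref{most} in $D_\tau$, if
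$n=n(q)$ is large, then with probability at least $1-q/3$ every point of
$\gamma\cap g^{-1}(Z)$ lies in an exposed square of this family.

The arc contains $J$ points at mutual distances at least $c_3r/J$. They give
$J$ exposed disks, all hit before $\tau_{\frac12\Delta}$, no two of which can
be hit during the same trial. So at least $J$ trials start before
$\tau_{\frac12\Delta}$. They also end before that time, because the disks
$A\Delta_Q$ lie in $D_\tau\setminus\frac12\Delta$. Apply Lemma~\ref{trial} for
each $\theta\in\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sle}(b) and (c)]
Take $q=2^{-24}$ and $\rho=\rho(q)$. Repeat the union bound of
Lemma~\ref{most}, using Lemma~\ref{holes} in place of \eqref{half}. The
probability that some point of $\gamma\cap Q$ has $n/4$ exposed squares at
which $H_\rho$ fails, among the first $n$ levels, is at most
$32^nq^{n/4}=2^{-n}$. Together with Lemma~\ref{most}, this shows that almost
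surely,
\begin{equation}\label{dens}
\text{for every }z\in\gamma,\text{ the set of $k$ for which }
H_\rho(\Delta_{Q_k(z)})\text{ occurs has lower density at least }\tfrac12.
\end{equation}

For (b), take $z\in\gamma$ in the domain of $u$. In a small neighborhood of
$z$, the level curves of $u$ are pieces of flat graphs whose tangents are
within $1/(30M)$ of a single $\theta\in\Theta$. By \eqref{dens},
$G(\Delta,\theta)$ occurs for some disk $\Delta$ in this neighborhood. Apply
\eqref{stable} to the level curves passing near its center.

For (c), fix a disk $U$ with rational center and rational radius at most $1$.
Let $Y$ be the set of lines $L$ that contain a point $z\in\gamma$ interior to
$U$ and satisfy $\dim(\gamma\cap L\cap U)=0$. Use as coordinates the direction
and the signed distance from the center of $U$. Let $L\in Y$, and let $k$ be a
large level as in \eqref{dens}. Choose $\theta\in\Theta$ nearest to the
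direction of $L$, and move $L$ parallel to itself to the center of the disk
supplied by $H_\rho$. By \eqref{stable}, there is a ball of radius $c4^{-k}$ in
the space of lines that is disjoint from $Y$ and within $C4^{-k}$ of $L$. Here
$c$ and $C$ are absolute.

A planar set that has such holes around each of its points, on a set of scales
of lower density at least $1/2$, is mean porous. By Koskela and Rohde (1997),
its packing dimension is at most $2-c_*$, with $c_*>0$ depending only on $c$
and $C$. Taking the union over $U$ proves (c).
\end{proof}

For (d) we use a form of (S3) for surfaces spread over $D$. In the rest of this
section $g:D\to\HH$ is a conformal map with $g(a)=0$ and $g(b)=\infty$.

\begin{lem}\label{lift}
Let $\Sigma$ be a simply connected Riemann surface and $\pi:\Sigma\to D$ a
locally conformal map. Suppose that $\pi$ identifies neighborhoods of two
boundary points $\tilde a,\tilde b$ of $\Sigma$ with neighborhoods of $a,b$ in
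$D$. Let $\Psi:(\Sigma,\tilde a,\tilde b)\to(\HH,0,\infty)$ be conformal, with
$\Psi/(g\circ\pi)\to1$ at $\tilde b$, and let $\chi$ be the limit of this ratio
at $\tilde a$. Then $\gamma$ lifts to a curve from $\tilde a$ to $\tilde b$
with probability at most $\chi^{5/8}$.
\end{lem}

\begin{proof}
Let $D'\subset D$ be a simply connected domain agreeing with $D$ near $a$ and
$b$. Let $\iota:D'\to\Sigma$ be a branch of $\pi^{-1}$ taking $a,b$ to
$\tilde a,\tilde b$. The normalized maps $\Phi$ and $\tilde\Phi$ of $g(D')$ and
$\Psi(\iota D')$ satisfy $\Phi=\tilde\Phi\circ\Psi\circ\iota\circ g^{-1}$, so
$\Phi'(0)=\chi\tilde\Phi'(0)$. Let $\tilde\gamma$ be $\SLE$ in $\Sigma$. By
(S3), every measurable set $\mathcal E$ of curves in $D'$ satisfies
$\P(\gamma\in\mathcal E)=\chi^{5/8}\P(\tilde\gamma\in\iota\mathcal E)$.

A lift of the simple curve $\gamma$ extends to a thin neighborhood $D'$ of
$\gamma$, which can be taken from a fixed countable family. Partition the
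curves that lift into countably many sets $\mathcal E$ accordingly. The sets
$\iota\mathcal E$ are disjoint, since their projections are. Summing proves the
lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sle}(d)]
Let $z$ be isolated in $\gamma\cap L$, and let $\gamma^-$ and $\gamma^+$ be the
parts of $\gamma$ strictly before and after $z$. There is a rational disk
$U\subset D$, with $z\in\frac14U$, such that each of $\gamma^\pm\cap U$ lies
strictly on one side of $L$. If it is the same side, then $L$ is a support line
of the compact set $\gamma\cap U$. The support lines of a compact set form a
Lipschitz curve in the space of lines, of dimension $1$. So we may orient $L$
and assume that $\gamma^-\cap U$ is below it and $\gamma^+\cap U$ is above it.

Consider the part of $\gamma^+$ after its last visit to $U$. Perturbing it
gives an arc $P^-$ in $D\setminus U$ that avoids $\gamma^-$ and joins a point
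of $\partial U$ strictly above $L$ to a prime end other than $a,b$. Similarly
there is an arc $P^+$ that avoids $\gamma^+$ and starts strictly below $L$.
Both can be taken from a fixed countable family, namely preimages under $g$ of
rational polygonal arcs, cut at their last visit to $U$. It suffices to bound
the dimension of the set $Y$ of lines that correspond to a fixed triple
$(U,P^-,P^+)$.

Fix a small $\eta>0$, and let $\varepsilon=2^{-n}$ and
$\lambda=\varepsilon^{1-\eta}$. Splitting $Y$ into countably many parts, we may
assume that the starting points of $P^\pm$ are at distance bounded below from
all lines of $Y$. Take a net of $O(\varepsilon^{-2})$ oriented lines that
approximates every line meeting $U$ to within $\varepsilon$ in $2U$. For a line
$L_0$ of the net, use coordinates in which $L_0$ is the real axis. Call the
segments $\{j\varepsilon\}\times[-2\varepsilon,2\varepsilon]$,
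$j\in\mathbb Z$, \emph{walls}.

By (S2), applied to $\nu$ equally spaced walls, the probability that $\gamma$
meets all walls along a given interval of length $\lambda/2$ in $L_0\cap U$ is
$O(\varepsilon^{2\eta(\nu-1)/3})$. Take $\nu$ large and use Borel--Cantelli.
Almost surely, for all small $\varepsilon$, this happens for no interval and no
line of the net. Consequently, if $L_0$ approximates $L\in Y$, there are walls
$W,W'$ missed by $\gamma$, one on each side of $z$ and within distance
$\lambda$ of it. Let $R$ be the open rectangle between them, and put
\[
D^-=D\setminus\big(P^-\cup W\cup W'\cup(U\cap\{\im w\ge2\varepsilon\})\big),
\]
\[
D^+=D\setminus\big(P^+\cup W\cup W'\cup(U\cap\{\im w\le-2\varepsilon\})\big).
\]
These domains are simply connected. The relative boundary of $R$ is its bottom
side in $D^-$ and its top side in $D^+$. So gluing $D^-$ to $D^+$ along $R$
gives a simply connected surface $\Sigma$. Since $\gamma^\pm\subset D^\pm$ and
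$z\in R$, the curve $\gamma$ lifts to $\Sigma$, from $a$ in the sheet $D^-$ to
$b$ in the sheet $D^+$.

We now estimate $\chi$ for deterministic $L_0,W,W'$. Let $2r_0$ be the radius
of $U$. The sheet $D^-$ contains a lower half-annulus with radii $3\lambda$ and
$r_0$, centered at the midpoint of the top side of $R$. The sheet $D^+$
contains a symmetric upper half-annulus. For a fixed small $t_0$ and $t<t_0$,
we also have the regions $\{t<|g|<t_0\}$ in $D^-$ and $\{1/t_0<|g|<1/t\}$ in
$D^+$. These four quadrilaterals are disjoint in $\Sigma$, and each separates
$a$ from $b$. The series law for the extremal distance between $\{|g|=t\}$ in
$D^-$ and $\{|g|=1/t\}$ in $D^+$ gives, as $t\to0$,
\[
\frac1\pi\log\frac1{\chi t^2}+o(1)\ge
\frac2\pi\log\frac{t_0}t+\frac2\pi\log\frac{r_0}{3\lambda}.
\]
Hence $\chi\le C\lambda^2$. By Lemma~\ref{lift}, $\gamma$ lifts with
probability at most $C\lambda^{5/4}$.

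There are $O(\varepsilon^{-3-\eta})$ choices of $(L_0,W,W')$. The expected
number of those for which $\gamma$ lifts is therefore
$O(\varepsilon^{-7/4-9\eta/4})$. By Markov's inequality and Borel--Cantelli,
$Y$ has upper box dimension at most $7/4+3\eta$. Let $\eta\to0$.
\end{proof}

\section{The Brownian frontier: Proof of Theorems~\ref{main} and~\ref{lines}}
\label{s:bm}

We begin with the upper bound. It uses the disconnection exponent of Lawler,
Schramm and Werner (2001, 2002): two independent Brownian motions, started
anywhere on the unit circle and stopped at radius $R$, fail to disconnect $0$
from $\infty$ with probability at most $R^{-2/3+o(1)}$.

\begin{lem}\label{annuli}
Let $s>0$ and $0<\alpha<2/3$. Fix finitely many disjoint open round annuli,
with radii $r_i<R_i$. The probability that $F_s$ meets all the open inner
disks, while $B(0)$ and $B(s)$ lie outside all the closed outer disks, is at
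most $\prod_iC_\alpha(r_i/R_i)^\alpha$.
\end{lem}

\begin{proof}
We may discard the annuli with $R_i<16r_i$. Start a \emph{piece} of the path
whenever $B$ hits one of the circles of radius $2r_i$ or $R_i/2$ and no piece
is in progress. End the piece when $B$ leaves the $i$th annulus. Given the
sequence of their endpoints, the pieces are independent Brownian motions
conditioned on their exit points. In each annulus, select the first piece from
radius $R_i/2$ to the inner circle and the first piece from radius $2r_i$ to
the outer circle. The selection depends only on the endpoints. On the event in
question, both pieces are traced before time $s$. So together they do not
disconnect the center from $\infty$.

Reverse the first of the two pieces, and observe each of them from its first
visit to radius $2r_i$ until its first visit to radius $R_i/4$. Each observed
path is a Doob transform of Brownian motion killed at radius $r_i$, by a
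Green's function or a Poisson kernel. This function is positive and harmonic
between the radii $r_i$ and $R_i/2$, and vanishes at radius $r_i$. Its mean on
the circle of radius $\rho$ is therefore proportional to $\log(\rho/r_i)$. By
Harnack's inequality, the density of each observed path with respect to
Brownian motion is at most $C\log(R_i/r_i)$. The disconnection estimate now
gives the factor $C_\alpha(r_i/R_i)^\alpha$ for each annulus.
\end{proof}

\begin{prop}\label{upper}
For fixed $s$, almost surely $\dimP(F_s\cap\Gamma)\le1/3$ for all $C^1$ curves
$\Gamma$.
\end{prop}

\begin{proof}
Fix $\rho>0$, $\beta\in(1/3,1)$ and $\alpha\in(1-\beta,2/3)$. Let $F$ be the
set of $z\in F_s$ with $\rho\le|z|\le1/\rho$ and $|z-B(s)|\ge\rho$. In this
proof we use $M$-adic squares, where $M$ is a large integer. Fix $k_0$ with
$10M^{-k_0}<\rho$.

For a square $Q$ of side $M^{-k}$, choose $CM^2$ strips of width $10M^{-k-1}$
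with the following property: for every line, the centers of all children of $Q$
within distance $M^{-k-1}$ of the line lie in one strip. Let $N(Q)$ be the
largest number of children that meet $F$ and have centers in one strip. We
claim that for each integer $\nu\ge1$ and each chain
$Q_{k_0}\supset\dots\supset Q_n$,
\begin{equation}\label{moment}
\E\Big[\mathbf 1_{\{Q_n\cap F\ne\emptyset\}}\prod_{k=k_0}^{n-1}N(Q_k)^\nu\Big]
\le\big(C_{\nu,\alpha}M^{2+\nu(1-\alpha)}\big)^n.
\end{equation}

To see this, choose at each level $k$ a strip and $\nu$ children of $Q_k$, with
centers $x_1,\dots,x_\nu$ in the strip. Let $x_0$ be the center of $Q_{k+1}$.
Measure lengths in units of $M^{-k-1}$, and put $l_i=\min_{j<i}|x_i-x_j|$. We
use the standard decomposition into clusters. Delete from $[20,M]$ the
intervals $(d/10,10d)$, where $d$ runs over the nonzero distances among
$x_0,\dots,x_\nu$. For each remaining interval $[\rho_1,\rho_2]$, the points
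fall into clusters of diameter at most $\rho_1/10$, at mutual distances at
least $10\rho_2$. Take the annulus with radii $\rho_1,\rho_2$ around the first
point of each cluster.

The number of these annuli is bounded in terms of $\nu$, and they are disjoint.
For $i\ge1$, the ratios $\rho_1/\rho_2$ of the annuli assigned to $x_i$ have
product at most $C_\nu/\max(l_i,1)$. All the annuli avoid $\Delta(x_0,10)$,
while those built at deeper levels lie in $\Delta(x_0,2)$. So
Lemma~\ref{annuli} applies to all levels together. It bounds the probability
that $Q_n$ and all chosen children meet $F$ by the product over the levels of
$C_{\nu,\alpha}\prod_{i\ge1}\max(l_i,1)^{-\alpha}$. Sum over
$x_\nu,\dots,x_1$ in turn. Each sum over a strip contributes at most
$C_{\nu,\alpha}M^{1-\alpha}$. Summing also over the strips proves
\eqref{moment}.

There are $O(M^{2n})$ chains. So the probability that some chain with
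$Q_n\cap F\ne\emptyset$ has $\prod_kN(Q_k)>M^{\beta n}$ is
$O\big((C_{\nu,\alpha}M^{4+\nu(1-\alpha-\beta)})^n\big)$. Choose first $\nu$
and then $M$ to make this summable. Then almost surely there is no such chain
for large $n$.

Let $\Gamma_0$ be a compact $C^1$ arc. In all sufficiently small squares $Q$,
it lies within $M^{-1}$ times the side of $Q$ from a line. Thus, in the tree of
squares meeting $F\cap\Gamma_0$, each sufficiently small $Q$ has at most $N(Q)$
children. The number of leaves of a finite tree is at most the largest product
of the numbers of children along a branch. So $F\cap\Gamma_0$ meets
$O(M^{\beta n})$ squares of side $M^{-n}$. Let $\beta\downarrow1/3$ and
$\rho\downarrow0$ along sequences.
\end{proof}

Next we transfer Theorem~\ref{sle} to Brownian motion. A \emph{Brownian loop}
is a Brownian bridge from $0$ to $0$ of fixed duration. Its frontier is almost
surely a Jordan curve (Burdzy and Lawler (1990)).

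\begin{lem}\label{loop}
Properties (a)--(d) of Theorem~\ref{sle} hold almost surely with $\gamma$
replaced by the frontier of a Brownian loop.
\end{lem}

\begin{proof}
The properties are invariant under similarities, so it suffices to prove them
for almost every loop under the Brownian loop measure. By Werner (2008) and
Zhan (2021), the frontier is then distributed as a multiple of the $\SLE$ loop
measure. The latter is a reweighted mixture of rooted loop measures with the
following Markov property. Given the loop until it first reaches distance $1/n$
from its root, the rest is chordal $\SLE$ in the complement of this initial arc
in the sphere.

This chordal curve almost surely avoids one of a countable family of slits from
$\infty$ to the initial arc. Given that it avoids a particular slit, it is by
(S3) an $\SLE$ in a plane domain, to which Theorem~\ref{sle} applies. Let
$n\to\infty$. Only the root is left out, and the lines through it have
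dimension $1$.
\end{proof}

\noindent\textbf{Definition:} A \textbf{side} of a compact set $K$ is a
continuous map $\phi$ on the half-disk $\{|w|\le1,\ \im w\ge0\}$ that sends the
interior conformally into the unbounded component of $K^c$, and sends $[-1,1]$
into $K$. We say that it is a side \emph{at} $\phi(0)$. To \textbf{shrink} it
is to replace it by $w\mapsto\phi(\varepsilon w)$.

\medskip
The set $\phi[-1,1]$ lies in the frontier of $K$. Suppose that $K'\subset K$ is
compact and agrees with $K$ near $\phi(0)$. Then $\phi$ can be shrunk to a side
of $K'$. Since $B[0,t]$ is a locally connected continuum, the Riemann map of
its unbounded complementary component extends continuously to the circle.
Hence, for all $t>0$,
\begin{equation}\label{rational}
\parbox{0.84\textwidth}{at each point of $F_t\setminus\{B(t)\}$ there is a side
of $B[0,t]$ which is also a side of $B[0,s]$ for all $s<t$ close to $t$.}
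\end{equation}
This reduction to rational times follows Bishop, Jones, Pemantle and Peres
(1997).

\begin{lem}\label{close}
Let $T\subset[0,\infty)$ be a finite union of nondegenerate compact intervals.
On an extended probability space there are loops $\ell_1,\ell_2,\dots$, each
with law absolutely continuous with respect to a Brownian loop, such that the
following holds almost surely. Every side $\phi$ of $B(T)$ can be shrunk so
that $\phi[-1,1]$ is an arc of the frontier of some $\ell_n$, and $\phi(0)$ is
not an endpoint of this arc.
\end{lem}

\begin{proof}
Given $B|_T$, fill the gaps of $T$ in $[0,1+\max T]$ with independent Brownian
bridges, to form a loop rooted at $0$. Let the $\ell_n$ be conditionally
independent copies of this loop. Almost surely, the fillings are dense among
all continuous fillings. Also, neither $0$ nor any point of $B(\partial T)$ is
on the frontier of $B(T)$. This is because Brownian motion misses given points
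and immediately surrounds its starting point.

Given $\phi$, choose a simple arc $\psi$ from $\phi(0)$ to $\infty$ that begins
along $\phi(iy)$, $y\ge0$, and otherwise avoids $B(T)\cup\{0\}$. The complement
of $\psi$ is open and connected, so the filling of some $\ell_n$ avoids $\psi$.
After shrinking, $\phi$ is then a side of $\ell_n$. Compose $\phi$ with a
Riemann map of the exterior of the frontier of $\ell_n$. By Schwarz reflection,
the composition is injective near $0$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{upper}, and Lemma~\ref{close} with $T=[0,s]$, for all
rational $s$. By \eqref{rational}, $\dimP(F_t\cap\Gamma)\le1/3$ for all $t$ and
$\Gamma$. The argument for \eqref{rational} applies at each point of the circle
that the Riemann map does not send to $B(t)$. By Lindel\"of's theorem,
$F_t\setminus\{B(t)\}$ is therefore a countable union of open arcs of frontiers
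of loops that satisfy Lemma~\ref{loop}. Each arc is the intersection of such a
frontier with an open set $V'$.

If $\dimP(F_t\cap\Gamma)>0$, then one of these arcs meets $\Gamma$ in positive
packing dimension. Property (a), applied to $\Gamma\cap V'$, gives
$\dim(F_t\cap\Gamma)\ge1/3$. This proves (i). An open set $V$ that meets the
continuum $F_t$ meets one of the arcs. Property (b) on $V\cap V'$, together
with (i), gives (ii).
\end{proof}

Say that a line $L$ has a \textbf{thin contact} with $K$ at $z\in L$ if some
side $\phi$ of $K$ at $z$ has $\dim(\phi[-1,1]\cap L)=0$. Say that it has an
\textbf{isolated contact} if some such side has $\phi[-1,1]\cap L=\{z\}$. The
events below that involve contacts are analytic, and hence measurable.

\begin{lem}\label{eight}
For fixed $s$, almost surely every thin contact of a line with $B[0,s]$ is
isolated, and no line has such contacts at more than eight points. The lines
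having such a contact form a set of packing dimension at most $7/4$.
\end{lem}

\begin{proof}
Consider either kind of contact, and let $X(T)$ be the set of lines having a
contact of that kind with $B(T)$. By Lemmas~\ref{loop} and~\ref{close}, almost
surely $\dimP X(T)\le2-c$. Here $c=c_*$ for thin contacts and $c=1/4$ for
isolated contacts. We show that if $mc>2$, then no line has contacts of that
kind with $B[0,s]$ at $m$ distinct points.

Suppose that $L$ has. The sets of times at which the $m$ points are visited are
disjoint compact subsets of $(0,s)$. Enclose them in the interiors of disjoint
sets $T_1,\dots,T_m\subset(0,s)$, each a finite union of rational compact
intervals. Then $L\in\bigcap_jX(T_j)$. So it suffices to show that this
intersection is almost surely empty for fixed $T_1,\dots,T_m$.

Let $g_1,\dots,g_m$ be independent random rigid motions, with bounded, compactly
supported densities. Choose $c'<c$ with $mc'>2$. Each $X(T_j)$ is a countable
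union of bounded sets $Y_j$ of upper box dimension less than $2-c'$. Rigid
motions act smoothly and transitively on lines, so $g_jY_j$ meets a given ball
of radius $\varepsilon$ with probability $O(\varepsilon^{c'})$. Hence
$\bigcap_jg_jY_j\ne\emptyset$ has probability $O(\varepsilon^{mc'-2})$ for
every $\varepsilon$, and so probability $0$. By Fubini's theorem, there are
deterministic motions $g_j$ with $\bigcap_jg_jX(T_j)=\emptyset$ almost surely.

On the intervals that make up the $T_j$, the law of $B$ is equivalent to that
of independent Brownian motions whose starting points have positive densities.
So $(g_jB|_{T_j})_j$ and $(B|_{T_j})_j$ have equivalent laws, and
$\bigcap_jX(T_j)=\emptyset$ almost surely.

With $c=c_*$, we see that each line has thin contacts at finitely many points.
If $\phi$ witnesses a thin contact, then every point of $\phi(-1,1)\cap L$ is a
thin contact. Shrinking $\phi$ shows that the contact is isolated. Now use
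$c=1/4$ and $m=9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lines}]
By Theorem~\ref{main}(i), the slice has dimension $0$ near a thin point. By
\eqref{rational}, any finite set of thin points other than $B(t)$ consists of
thin contacts with $B[0,s]$, for a single rational $s$. Lemma~\ref{eight} gives
all the upper bounds. It remains to produce seven isolated points.

\emph{Step 1: many isolated contacts.} A \emph{configuration} is a finite
family of paths. Let $\mathfrak m$ be the $\sigma$-finite measure that gives
counting measure to the number of paths and Lebesgue measure to their durations
and starting points, the increments being independent Brownian motions.
Similarities preserve its null sets.

For $\SLE$ in $\HH$, the heights of the horizontal lines that meet the curve
exactly once have dimension $3/4$ almost surely (Alberts and Duminil-Copin
(2010)). This curve is the right boundary of a Poisson cloud of Brownian
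excursions attached to the negative axis (Werner (2005)). Only finitely many of
the excursions come near a given point of $\HH$. Cut them at a dense sequence
of independent uniform times, and form all finite families of pieces with
disjoint compact time intervals. This gives countably many configurations, with
laws absolutely continuous with respect to $\mathfrak m$. Each of the
horizontal lines above has an isolated contact with the trace of one of them.

Fix $\sigma\in(5/7,3/4)$, and write $(\theta,y)$ for the line
$\{\im(e^{-i\theta}w)=y\}$. By rotation and scaling, for every $\theta$ the
following holds on a set of positive $\mathfrak m$-measure: the trace lies in
the unit disk, and the values $y$ for which $(\theta,y)$ has an isolated
contact with it have dimension greater than $\sigma$. Apply Fubini's theorem,
Frostman's lemma with a measurable selection, and inner regularity. For a set
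of positive measure of seven-tuples of configurations in the unit disk, we
obtain:
\begin{itemize}
\item compact sets $X_1,\dots,X_7$ of lines having isolated contacts with the
respective traces;
\item measures $\mu_{j,\theta}$ on $\{y:(\theta,y)\in X_j\}$, measurable in
$\theta\in I=[-10^{-3},10^{-3}]$, such that $\mu_{j,\theta}(J)\le|J|^\sigma$
for all intervals $J$, and $\int_I\prod_j\|\mu_{j,\theta}\|\,d\theta>0$.
\end{itemize}

\emph{Step 2: a common line.} Fix such a seven-tuple. Move the $j$th
configuration by $w\mapsto\lambda_jw+v_j$, where $\lambda_j$ is uniform in
$[1,2]$ and $v_j$ is uniform in $\Delta(100j,10)$, all independently. The moved
configurations lie in disjoint disks. The measure $\mu_{j,\theta}$ is moved to
its image $\tilde\mu_{j,\theta}$ under
$y\mapsto\lambda_jy+\im(e^{-i\theta}v_j)$. On $[-1,1]$, the measure
$\E\tilde\mu_{j,\theta}$ has density at least $c\|\mu_{j,\theta}\|$. For
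$\omega=|\theta-\theta'|>0$, we claim that the density of
$\E(\tilde\mu_{j,\theta}\times\tilde\mu_{j,\theta'})$ at $(x,x')$ is at most
\begin{equation}\label{two}
C(\omega+|x-x'|)^{\sigma-1}.
\end{equation}

Indeed, given $y,y',\lambda_j$, the pair of images has density at most
$C/\omega$. This density vanishes unless
$|x-x'-\lambda_j(y-y')|\le C\omega$. If $|x-x'|\le2C\omega$, this condition
forces $|y-y'|=O(\omega)$, and such pairs $(y,y')$ have mass
$O(\omega^\sigma)$. Otherwise it forces $|y-y'|\asymp|x-x'|$, which has mass
$O(|x-x'|^\sigma)$, and it confines $\lambda_j$ to an interval of length
$O(\omega/|x-x'|)$. This proves \eqref{two}. Up to a constant, the bound
survives averaging $x$ and $x'$ over centered intervals. Put
\[
Z_\varepsilon=\int_I\int_{-1}^1\prod_{j=1}^7
\frac{\tilde\mu_{j,\theta}[x-\varepsilon,x+\varepsilon]}{2\varepsilon}\,dx\,d\theta.
\]
Then $\E Z_\varepsilon\ge c>0$. Also $\E Z_\varepsilon^2\le C$, because
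$7(1-\sigma)<2$. So with positive probability $Z_\varepsilon>0$ for all
$\varepsilon$. By compactness, the seven moved sets $X_j$ then have a common
line.

\emph{Step 3: assembling the path.} By Fubini's theorem over the durations,
there is a set $T$ as in Lemma~\ref{close} with the following property. With
positive probability, $B(T)$ consists of seven parts lying in disjoint disks,
and some line $L$ has an isolated contact with each part. Repeat the proof of
Lemma~\ref{close} with seven disjoint arcs $\psi$, whose union does not
separate the plane. We find a loop $\ell_n$ whose frontier meets $L$ in a set
with at least seven isolated points.

A Brownian loop immediately surrounds its root. Its frontier is therefore the
frontier of a proper initial part of rational duration. The law of such a part
is absolutely continuous with respect to Wiener measure. Brownian scaling
finishes the proof.
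\end{proof}

\section{Concluding remarks}\label{s:end}

Theorem~\ref{main}(i) does not extend to bi-Lipschitz images of a line. Let $K$
be any nondegenerate plane continuum, let $x\in K$, and let $r$ be small.
Choose points of $K$ at distances $4jr/M$ from $x$, for $1\le j\le M/8$, and
repeat around each of them with $r/M$ in place of $r$. The limit set lies in
$K$. It is bi-Lipschitz equivalent to a linear Cantor set of dimension
$\log\lfloor M/8\rfloor/\log M$. By MacManus (1995), every bi-Lipschitz map
from a subset of a line into the plane extends to a bi-Lipschitz map of the
plane. So bi-Lipschitz curves meet $F_t$ in dimensions arbitrarily close to $1$.

By Theorem~\ref{lines}, the best bound on the number of thin points is seven or
eight. Each isolated crossing imposes a condition of codimension $1/4$ on a
line, so eight is the critical case. Our estimate loses a factor
$\varepsilon^{-O(\eta)}$ and cannot settle it. We expect that the answer is
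seven.

\end{document}
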